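\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\N}{{\cal N}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Particle trajectories and consistent histories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bohmian mechanics and consistent histories are known to give opposite accounts
of a particle whose two wave packets cross. In a suitable gedanken experiment
the same contradiction is shown to arise for every theory, deterministic or
stochastic, in which positions obey the Born rule and trajectories are H\"older
continuous with an exponent above $1/3$. The value $1/3$ is sharp. In all these
theories a which-path detector can be made to give the wrong answer, even if its
pointer is macroscopic and moves before the packets cross. For the symmetric
state discussed previously, agreement with consistent histories is possible,
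but it requires speeds exceeding that of the packets by a factor of the order
of the square of the number of interference fringes.
\end{abstract}

Bohmian mechanics \cite{bohm} supplements the wave function $\Psi$ with a
position for each particle, and moves these positions by a law which keeps
their probability density equal to $|\Psi|^2$. It is not the only theory of
this kind. Other velocity fields preserve the same density \cite{dg}, and so
does the random motion of stochastic mechanics \cite{nelson,carlen}. When a
Bohmian trajectory does something unexpected, one may therefore ask whether the
law of motion is responsible, or whether any other law would do the same.

The best known example involves two wave packets which cross, as in
Fig.~\ref{f1}. A Bohmian particle turns back at the crossing and leaves with
the other packet \cite{bell}. Englert et al.\ \cite{essw} and Dewdney, Hardy
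and Squires \cite{dhs} found that it can also trigger a detector in the path it
did not take, and such trajectories have been called surrealistic. Later work
traced the effect to the way the record is stored. Detectors which displace a
pointer were found to be reliable \cite{barrett,nev}, provided the pointer moves
before the packets cross \cite{gisin}. Tastevin and Lalo\"e \cite{tl} showed,
for a freely moving pointer, that the surrealistic trajectories disappear when
the pointer is macroscopic. All of these studies rely on Bohm's law of motion.
Fankhauser \cite{fank} has raised the question whether surrealistic
measurements occur in all hidden variable theories.

\begin{figure}[t]
\centering
\begin{picture}(300,140)(0,-5)
\multiput(22,65)(12,0){22}{\line(1,0){5}}
\qbezier(40,115)(85,115)(150,65)
\qbezier(150,65)(215,15)(260,15)
\qbezier(40,15)(85,15)(150,65)
\qbezier(150,65)(215,115)(260,115)
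\put(40,115){\circle{18}}\put(40,15){\circle{18}}
\put(260,115){\circle{18}}\put(260,15){\circle{18}}
\put(25,0){\dashbox{3}(30,30){}}
\put(12,112){$c$}\put(12,12){$d$}\put(276,112){$e$}\put(276,12){$f$}
\put(146,76){$J$}\put(35,35){$D$}
\end{picture}
\caption{Centers of the two wave packets, with $x$ increasing upward and time
running from $0$ at the left to $\pi$ at the right. The packets overlap near
$J$. A detector $D$, when used, acts on the lower packet at $t=0$.}
\label{f1}
\end{figure}

The consistent histories approach \cite{gr84} assigns probabilities to
sequences of quantum events without introducing hidden variables. Griffiths
\cite{gr99} showed that it has the particle pass straight through the crossing,
and trigger only a detector lying in its path, so that it contradicts Bohmian
mechanics with or without the detector. Hartle \cite{hartle} reached the same
conclusion using histories of position. In reply to Griffiths, Hiley and
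Maroney \cite{hm} observed that the trajectories of any theory must avoid the
nodes of the interference pattern, and so cannot be straight lines. That leaves
open whether some other law of motion could steer the particle through the
fringes and into the channel which consistent histories assigns to it.

We shall show that, for a suitable phase between the packets, no law of motion
can do this unless its trajectories are much rougher than Brownian motion, and
we shall find the exact threshold. The same holds in the presence of a
detector, however large its pointer. For the phase used in \cite{gr99} we
determine the order of magnitude of the speed required. The starting point is
an old idea, Bohm's remark that a particle is either repelled by a node or
crosses it infinitely fast \cite{bohm,berndl}. That nodes are not reached has
been proved for Bohmian mechanics \cite{berndl}, for stochastic mechanics
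\cite{nelson,carlen}, and recently for certain conditioned diffusions
\cite{kw}. Those proofs use an equation of motion, and the argument below does
not.

By a {\it trajectory theory} we mean any rule which assigns to an experiment a
probability distribution on continuous paths $Z(t)$ in configuration space,
such that at each time $Z(t)$ has the Born density $|\Psi_t|^2$. The motion may
be nonlocal, may have memory, and may depend on further hidden variables or on
the future arrangement of the apparatus. The theory will be called {\it
regular} if, with probability one,
\begin{equation}
 \lim_{t\to s}\frac{|Z(t)-Z(s)|}{|t-s|^{1/3}}=0\quad\mbox{for every } s.
\label{reg}
\end{equation}
This holds whenever the paths are H\"older continuous with an exponent
$\alpha>1/3$, that is, $|Z(t)-Z(s)|\le K|t-s|^\alpha$, where $K$ may depend on
the path. It covers differentiable paths, as in \cite{bohm,dg}. It covers paths
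with finite $\int|\dot Z|^2dt$, which have exponent $1/2$. It also covers the
sum of such a path and a Brownian motion, as in stochastic mechanics.

Our gedanken experiment is that of \cite{gr99} with the mirrors replaced by a
harmonic potential, which allows everything to be calculated exactly. Let $x$
be the height above the symmetry plane, and choose units in which $\hbar=1$ and
$H=(-\partial_x^2+x^2)/2$. At $t=0$ the wave function is
\begin{equation}
 \psi_0(x)=\N\,[\,u(x-L)+e^{i\theta}u(x+L)\,],\qquad L\ge2,
\label{init}
\end{equation}
with $\N$ a normalization constant. The packet $u$ is real, even and
normalized. It is either {\it compact}, meaning smooth and zero for $|x|\ge1$,
or {\it Gaussian}, $u=\pi^{-1/4}e^{-x^2/2}$. The two packets meet at $J$ at
$t=\pi/2$, each with speed $v=L$. Since the $n$th eigenfunction of $H$ has
energy $n+1/2$ and parity $(-1)^n$,
\begin{equation}
 (e^{-i\pi H}\psi)(x)=-i\,\psi(-x)
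\label{par}
\end{equation}
for every $\psi$. We say that the particle is in $c$ or $d$ if $x$ is positive
or negative at $t=0$, and in $e$ or $f$ if $x$ is positive or negative at
$t=\pi$. In the histories $cf$ and $de$ it {\it crosses}, and in $ce$ and $df$
it {\it bounces}. Griffiths and Hartle took $\theta=0$. We begin with
$\theta=\pi$.

Consider first what a trajectory theory says. When $\theta=\pi$ the wave
function is odd at all times. Its derivative is bounded \cite{nt1}, so
$|\psi_t(x)|$ is at most a constant times $|x|$. The position $\xi(t)=X(t)$ of
the particle therefore satisfies
\begin{equation}
 \Pr(|\xi(t)|<\eps)\le C\eps^3\qquad(0\le t\le\pi,\ \eps>0).
\label{cube}
\end{equation}
Let $\tau_\eps$ be the total time during $[0,\pi]$ for which $|\xi(t)|<\eps$.
By Fubini's theorem its mean is at most $\pi C\eps^3$. Letting $\eps\to0$
through the values $1/n$, Fatou's lemma gives
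\begin{equation}
 \bigl\langle\,\liminf \tau_\eps/\eps^3\,\bigr\rangle\le\pi C,
\label{fatou}
\end{equation}
so the lower limit is finite with probability one. Now suppose that a path
satisfying (\ref{reg}) has $\xi(s)=0$ at some time $s$. For any $\eta>0$ we have
$|\xi(t)|\le\eta|t-s|^{1/3}$ for $t$ near $s$. Hence
$\tau_\eps\ge(\eps/\eta)^3$ for all sufficiently small $\eps$. As $\eta$ is
arbitrary, $\tau_\eps/\eps^3$ tends to infinity on this path. Thus {\it a random
function which satisfies (\ref{reg}) and (\ref{cube}) has, with probability one,
no zero, and so never changes sign.}

In the consistent histories analysis, a history with the particle in a region
$A$ at $t=0$ and in a region $B$ at $t=\pi$ is associated with the vector
$P_Be^{-i\pi H}P_A\psi_0$, where $P_A$ is the projector onto $A$. A family is
consistent if these vectors are mutually orthogonal, and their squared norms
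are then the probabilities \cite{gr84,hartle}. By (\ref{par}),
\begin{equation}
 P_B\,e^{-i\pi H}P_A\psi_0=e^{-i\pi H}P_{A\cap(-B)}\psi_0 .
\label{chain}
\end{equation}
The sets $A\cap(-B)$ belonging to different histories are disjoint, so the
family $\{ce,cf,de,df\}$ is exactly consistent, for every $\theta$. For $ce$ and
$df$ the set is empty. Each of the other two histories has probability $1/2$,
because $|\psi_0|^2$ is even. We have reached the first result \cite{nt2}:

\medskip\noindent
(I) {\it For $\theta=\pi$ the particle crosses with probability one according to
consistent histories, and bounces with probability one according to every
regular trajectory theory.}
\medskip

To see how far (\ref{reg}) is needed, take Gaussian packets. The upper one
evolves, apart from a phase depending only on time, into $u(x-a)e^{-ikx}$, where
\begin{equation}
 a=L\cos t,\qquad k=L\sin t,
\end{equation}
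and the lower one evolves into its mirror image. The Born density is then
\begin{equation}
 \rho_t(x)=\frac{4\N^2}{\sqrt\pi}\,e^{-x^2-a^2}
 \bigl[\sinh^2(ax)+\cos^2(kx+\theta/2)\bigr],
\label{rho}
\end{equation}
with $\N^2=1/(2+2e^{-L^2}\cos\theta)<0.51$. Its zeros are isolated, so
$F_t(x)=\int_{-\infty}^x\rho_t$ is strictly increasing in $x$. Let $g_1$ and
$g_2$ be independent random numbers with density $\pi^{-1/2}e^{-g^2}$, and put
\begin{equation}
 U(t)=\tfrac12\bigl[1+{\rm erf}(g_1\cos t+g_2\sin t)\bigr],\qquad
 X(t)=F_t^{-1}(U(t)).
\label{quant}
\end{equation}
(A constant $U$ would give the Bohmian trajectories \cite{brandt}.) The paths
are continuous. At each time $U(t)$ is uniformly distributed on $(0,1)$, so
$X(t)$ has density $\rho_t$. Moreover $U(\pi)=1-U(0)$ and
$F_\pi(x)=1-F_0(-x)$, so $X(\pi)=-X(0)$. This is a trajectory theory in which the
particle always crosses.

How rough are its paths when $\theta=\pi$? A given path stays in some interval
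$|x|\le R$. There $\rho_t$ is at least a positive constant times
$a^2x^2+\sin^2kx$. Integrate this over a subinterval of length $h$. If
$a^2\ge L^2/2$, the first term contributes at least $L^2h^3/24$. Otherwise
$L/\sqrt2\le k\le L$, and the second contributes at least
$(kh-|\sin kh|)/2k$, which also exceeds a constant times $h^3$ for $h\le2R$.
Hence there is a $\kappa>0$ such that
\begin{align}
 \kappa|X(t)-X(s)|^3&\le|F_t(X(t))-F_t(X(s))|\nonumber\\
 &\le|U(t)-U(s)|+|F_s(X(s))-F_t(X(s))| .
\end{align}
Since $U$ and $F$ are smooth, the right side is at most a constant times
$|t-s|$. For any other phase, $\theta\ne\pi$ modulo $2\pi$, the density
(\ref{rho}) vanishes only at $t=\pi/2$, on a countable set which $X(\pi/2)$
misses with probability one. The path is then smooth, by the implicit function
theorem. Consequently:

\medskip\noindent
(II) {\it For Gaussian packets with $\theta=\pi$ there is a trajectory theory
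which agrees with the consistent family and whose paths are H\"older continuous
with exponent $1/3$. For every other phase there is one with smooth paths.}
\medskip

Thus (I) becomes false if the ratio in (\ref{reg}) is only required to be
bounded. The second half of (II) might suggest that the conflict can be escaped
by a slight change of phase, and in particular that it is absent for the state
used in \cite{gr99}. But the smooth paths have to move extremely fast. Keep the
Gaussian packets, let $|\pi-\theta|\le L$, and consider the dark fringe at
\begin{equation}
 x_0=(\pi-\theta)/2L,\qquad |x_0|\le1/2 .
\label{x0}
\end{equation}
Say that a path has speed at most $w$ if $|X(t)-X(s)|\le w|t-s|$ for all $s$
and $t$. If $\xi=X-x_0$ has opposite signs at $t=0$ and $t=\pi$ on such a path,
then $\tau_\eps\ge2\eps/w$ for small $\eps$. On the other hand
$\langle\tau_\eps\rangle/2\eps$ tends to $\int_0^\pi\rho_t(x_0)\,dt$. Fatou's
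lemma now gives a form of Rice's level-crossing estimate \cite{rice}:
\begin{equation}
 \Pr\bigl(\xi(0)\xi(\pi)<0,\ \mbox{speed}\le w\bigr)
 \le w\int_0^\pi\rho_t(x_0)\,dt .
\label{rice}
\end{equation}

The integral is small. Since $0\le L-k\le|a|$,
\[
 \cos^2(kx_0+\theta/2)=\sin^2[(L-k)x_0]\le a^2x_0^2 .
\]
Also $\sinh^2q\le q^2\cosh^2q\le q^2e^{q^2}$. The bracket in (\ref{rho}) is
therefore at most $2a^2x_0^2e^{a^2/2}$ at $x=x_0$. With $s=t-\pi/2$ we have
$2L|s|/\pi\le|a|\le L|s|$, and so
\begin{equation}
 \int_0^\pi\!\rho_t(x_0)\,dt
 \le\frac{8\N^2x_0^2}{\sqrt\pi}\int_{-\infty}^\infty\! L^2s^2e^{-2L^2s^2/\pi^2}ds
 =\frac{\sqrt2\,\pi^3\N^2x_0^2}{L}\le\frac{6(\pi-\theta)^2}{L^3}.
\label{dwell}
\end{equation}
A particle which crosses has $\xi(0)\xi(\pi)<0$ unless $|X|\le1/2$ at $t=0$ or
at $t=\pi$. By (\ref{init}) and the inequality ${\rm erfc}\,q\le e^{-q^2}$ for
$q\ge0$, each of these exceptions has probability at most
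$2\N^2e^{-(L-1/2)^2}$. This proves the first part of the next statement. The
second part follows from a variant of (\ref{quant}), and is proved in
\cite{nt3}.

\medskip\noindent
(III) {\it For Gaussian packets with $|\pi-\theta|\le L$, every trajectory theory
satisfies, for every $w$,}
\begin{equation}
 \Pr(\mbox{crossing, with speed}\le w)
 \le\frac{6(\pi-\theta)^2}{L^2}\,\frac wv+3e^{-(L-1/2)^2}.
\label{speed}
\end{equation}
{\it Conversely, let $\theta=0$. For every $\gamma>0$ there is a $K$ such that,
for all sufficiently large $L$, some trajectory theory has the particle cross
with speed at most $KL^2v$ with probability at least $1-\gamma$.}
\medskip

The speed needed to follow the histories of \cite{gr99} is thus of order
$L^2v$, where $L$ is roughly the number of fringes near $J$. In ordinary units
$L=mv\sigma/\hbar$, with $\sigma$ the width of a packet. For an electron with
$\sigma=10\,\mu$m and $v$ a thousandth of the speed of light,
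$L\approx2.6\times10^4$. Whatever the law of motion, the probability that it
crosses without exceeding the speed of light is then below $10^{-4}$.

Let us now add a detector. Its pointer may contain any number of particles, with
total mass $M$, and is held in a harmonic potential with the same frequency
$\omega$ as the one acting on the particle. The center of mass separates from
the internal motion, whose wave function is a common factor which we omit. Let
$y$ be the center of mass coordinate in units of $(\hbar/M\omega)^{1/2}$, and
write $z=(x,y)$. Then $H=(-\nabla^2+|z|^2)/2$. A regular theory for all the
constituents gives a regular path $Z(t)$ in this plane. The detector shifts the
pointer by $b>0$ if the particle is in the lower packet, and leaves it alone
otherwise. With $\theta=\pi$, the state at $t=0$, just after the interaction, is
\begin{equation}
 \Psi_0(x,y)=\N\,[\,u(x-L)\,u(y)-u(x+L)\,u(y-b)\,].
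\label{det}
\end{equation}
At $t=0$ and at $t=\pi$ we call the detector triggered, $D^*$, if $|y|>b/2$, and
untriggered, $D$, otherwise.

Two versions will be treated together. In the first, $u$ is compact and $b=2L$.
Then (\ref{det}) is produced exactly from $\psi_0(x)u(y)$ by the impulsive local
interaction $\exp[-b\chi(x)\partial_y]$, where $\chi$ is $1$ on the lower packet
and $0$ for $x\ge-1/2$. During this interaction the density of $x$ vanishes for
$|x|<1$, so a particle in $c$ has stayed away from the detector throughout. In
the second version $u$ is Gaussian and $b$ is arbitrary, so that a microscopic
particle can move a macroscopic pointer through a macroscopic distance. Here an
interaction confined to $x<0$ produces (\ref{det}) from an incoming state which
differs from the product by tails of norm $O(e^{-L^2/2})$.

The consistent histories analysis is as before. Up to a phase, $e^{-i\pi H}$
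takes $z$ to $-z$, so (\ref{chain}) still holds. The family which specifies the
sign of $x$ and the detector reading at both times is exactly consistent. With
probability one the sign of $x$ changes and the reading does not. In particular
the two histories
\begin{equation}
 (c,D)\to(e,D^*),\qquad (d,D^*)\to(f,D),
\label{wrong}
\end{equation}
in which the final reading indicates the path not taken, have probability zero.

To find what a trajectory theory says, let $z_c=(L,0)$ and $z_d=(-L,b)$ be the
centers of the two terms in (\ref{det}). Write them as $z_m\pm\ell n$, where
$z_m$ is their midpoint, $n$ is a unit vector, and $\ell^2=L^2+b^2/4$. With
$G(z)=u(x)u(y)$, define
\begin{equation}
 \Phi_0(z)=\Psi_0(z+z_m)=\N\,[\,G(z-\ell n)-G(z+\ell n)\,].
\label{phi}
\end{equation}
The reflection $z\to z-2(n\cdot z)n$ leaves $G$ unchanged: in the compact
version it interchanges $x$ and $y$, and in the Gaussian version $G$ depends
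only on $|z|$. Hence $\Phi_0$ is odd under this reflection. The reflection
commutes with $H$, so $\Phi_t=e^{-itH}\Phi_0$ is odd as well. In a harmonic
potential an initial displacement of the wave function follows the classical
motion, which means that $|\Psi_t(z)|=|\Phi_t(z-z_m\cos t)|$. Thus, although a
good detector removes the fringes from the distribution of $x$, the full wave
function vanishes on a moving line in the plane. The signed distance from this
line,
\begin{equation}
 \xi(t)=n\cdot[Z(t)-z_m\cos t],
\label{xi}
\end{equation}
satisfies (\ref{cube}), see \cite{nt1}. In a regular theory it also satisfies
(\ref{reg}), and so it never changes sign.

It remains to translate this into paths and readings. Put
\begin{align}
 S_c&=\{z:\ x>0,\ |y|<b/2,\ n\cdot(z-z_m)>0\},\nonumber\\
 S_d&=\{z:\ x<0,\ |y|>b/2,\ n\cdot(z-z_m)<0\},
\end{align}
and let $\delta$ be the probability that $Z(0)$ lies in neither set. In the
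compact version $\delta=0$. In the Gaussian version
$|\Psi_0|\le\N G(z-z_c)$ on the half plane $n\cdot(z-z_m)>0$, and
$|\Psi_0|\le\N G(z-z_d)$ on the other. Since again $\N^2<0.51$,
\begin{equation}
 \delta\le\N^2\bigl[{\rm erfc}\,L+\tfrac32\,{\rm erfc}(b/2)\bigr]
 \le e^{-L^2}+e^{-b^2/4}.
\end{equation}
The point $-Z(\pi)$ has the same distribution as $Z(0)$, so with probability at
least $1-2\delta$ both lie in $S_c\cup S_d$. By (\ref{xi}), $\xi(0)$ is positive
when $Z(0)$ is in $S_c$, whereas $\xi(\pi)$ is negative when $-Z(\pi)$ is in
$S_c$, and the signs are reversed for $S_d$. Because $\xi$ keeps its sign, the
two points must lie in different sets. These are just the histories
(\ref{wrong}):

\medskip\noindent
(IV) {\it In every regular trajectory theory the particle bounces, and the final
reading indicates the path not taken, with probability one in the compact
version, and with probability at least $1-2e^{-L^2}-2e^{-b^2/4}$ in the Gaussian
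version. Consistent histories assigns probability zero to this event.}
\medskip

In the Gaussian version (\ref{phi}) is the state (\ref{init}) along $n$, with
$L$ replaced by $\ell$, times the ground state in the perpendicular direction.
Using (\ref{quant}) for $\xi$, and an independent copy of
$g_1\cos t+g_2\sin t$ for the perpendicular coordinate, gives a trajectory
theory with $Z(\pi)=-Z(0)$. So the exponent $1/3$ is sharp in (IV) as well.

The bound in (IV) improves as the pointer is made heavier or is moved farther.
The pointer also shows the correct result well before the particle reaches $J$.
This does not conflict with the calculations in \cite{barrett,nev,gisin,tl},
where the pointer packets stay apart once they have separated. Here the spring
brings them to the same place at $t=\pi/2$, although their momenta then differ by
$b$. Such an overlap is known to make even a massive Bohmian body move
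nonclassically, unless its environment intervenes \cite{allori}, and our pointer
must likewise be isolated until $t=\pi$. What (IV) shows is that neither the size
nor the promptness of a pointer guarantees a faithful record, in Bohmian
mechanics or in any other regular theory.

If speeds are limited, no spring is needed. Consider a detector whose two
states do not change with time, as assumed in \cite{gr99}. Let them be the
orthogonal states $D(y)=\cos(\pi y/2)$ and $D^*(y)=e^{2\pi iy}D(y)$ of a pointer
confined to $|y|\le1$ and heavy enough for its kinetic energy to be neglected.
Take Gaussian packets with the original phase $\theta=0$, and let $L\ge10$.
After the interaction the joint density is $D(y)^2$ times (\ref{rho}), with
$\N^2=1/2$ and with $\theta$ replaced by $2\pi y$. Thus (\ref{x0}) defines a dark
fringe $x_0(y)$, and (\ref{dwell}) holds for each $y$ with
$|\pi-\theta|\le3\pi$. If the particle and the pointer have speeds at most $w$
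and $w'$, then $\xi=X-x_0(Y)$ has speed at most $w+\pi w'/L$. Applying
(\ref{rice}) to the density of this $\xi$ gives
\begin{equation}
 \Pr(\mbox{crossing, with speeds}\le w,w')
 \le\frac{54\pi^2}{L^2}\,\frac{w+\pi w'/L}{v}+3e^{-(L-1/2)^2}.
\end{equation}
Apart from Gaussian tails, the wave function at $t=\pi$ pairs $D^*$ with $e$ and
$D$ with $f$. So whenever the right side is small, there is only a small
probability that the motion obeys the speed limits and the particle emerges in
the channel paired with the correct record.

These results change the terms of the comparison made in \cite{gr99}. The bounce
at $J$, and the triggering of a detector by a particle in the other path, were
presented there as features of Bohmian mechanics. They cannot be removed by a
different velocity field, by Brownian noise, or by extra hidden variables, since
they follow from the Born rule and (\ref{reg}) alone. This answers the question
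in \cite{fank} for all theories with regular particle trajectories. Theories in
which particles jump, or in which the hidden variables do not include positions
for the particle and the pointer, are not covered.

One can also read the results in the other direction. The histories of a single,
exactly consistent family of positions need not be coarse-grained descriptions
of any regular motion which obeys the Born rule at all times. Earlier general
arguments against underlying positions \cite{kent,cm} need no condition on the
paths, but they compare several families, or several pairs of times, and show
only that not all can be reproduced together. Here one fixed family is
contradicted with certainty, and (II) shows that a condition on the paths is
then unavoidable. No inconsistency within consistent histories is implied,
because its rules do not allow positions within the fringes to be added to this
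family. Nor is a measurable difference implied: both accounts give the Born
probabilities for the records which exist at any one time \cite{hartle}.

\begin{thebibliography}{99}
\bibitem{nt1}
The states (\ref{init}) and (\ref{phi}) are Schwartz functions. Each Schwartz
seminorm is bounded by a constant times one of the norms $\|H^j\psi\|$, and
these norms are conserved. Hence all derivatives of the evolving wave function
are bounded and rapidly decreasing, uniformly in time. In two dimensions let
$\xi$ and $\zeta$ be coordinates along and perpendicular to $n$. Since $\Phi_t$
vanishes at $\xi=0$, the mean value theorem gives
$|\Phi_t|\le C|\xi|/(1+|\zeta|)$. Squaring and integrating over $|\xi|<\eps$ and
all $\zeta$ yields (\ref{cube}).
\bibitem{nt3}
Let $\theta=0$ and put $\bar X(t)=\pm a+g$, where the sign is chosen at random and
$g$ independently has density $\pi^{-1/2}e^{-g^2}$. The density of $\bar X(t)$ is
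$\bar\rho_t=\pi^{-1/2}e^{-x^2-a^2}\cosh2ax$. Call its distribution function
$\bar F_t$. Then $U(t)=\bar F_t(\bar X(t))$ is uniformly distributed, and
$X(t)=F_t^{-1}(U(t))$ defines a trajectory theory. Both densities are even, so
$X$ has the sign of $\bar X$, and the particle crosses if $|g|<L$.

Choose $R\ge1$ so that $1/R\le|g|\le R$ with probability at least $1-\gamma/2$, and
consider only such $g$. Below, $C$ and $\kappa$ denote positive constants
depending only on $R$, and $L$ is large. By (\ref{rho}),
\[
 (1+e^{-L^2})\rho_t=\bar\rho_t+\pi^{-1/2}e^{-x^2-a^2}\cos2kx .
\]
It follows that $|F_t-\bar F_t|\le C/L$: integrate the last term by parts if
$k\ge L/\sqrt2$, and use $a^2\ge L^2/2$ otherwise. Since $\bar\rho_t\ge\kappa$ within
unit distance of $\bar X(t)$, this implies $|X-\bar X|\le C/L$. Comparing
(\ref{rho}) with $\bar\rho_t$ then gives
\[
 \rho_t(X)\ge\kappa\min\{1,\ a^2X^2+\cos^2kX\}.
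\]
Wherever $\rho_t(X)>0$ we have $\rho_t(X)\dot X=\dot U-(\partial_tF_t)(X)$. Both terms
on the right are at most $CL$ in magnitude, because $|\dot a|\le L$ and
$-\partial_tF_t$ is the probability current. Fix $0<\eta\le1/(4R)$. The speed is
at most $CL^3/\eta^2=(C/\eta^2)L^2v$ throughout, unless at some time $t$ both
$|aX|<\eta/L$ and $|\cos kX|<\eta/L$.

Suppose there is such a time. The second inequality gives $|X|>1/L$, so the first
gives $|a|<\eta$. Hence $|X|\ge|g|-|a|-C/L\ge1/(2R)$. Using the first inequality
again, $|a|<2R\eta/L$, and so $|t-\pi/2|\le C\eta/L^2$. Furthermore
$|\cos LX|\le|\cos kX|+|aX|<2\eta/L$. Thus $X(t)$ lies within $\pi\eta/L^2$ of a zero
$x_j$ of $\cos Lx$ with $|x_j|\le R+2$. Since $U(t)=F_t(X(t))$, the bounds on
$\dot U$ and $\partial_tF_t$, together with $\rho_t\le C$, give
\[
 |U(\pi/2)-F_{\pi/2}(x_j)|\le C\eta/L .
\]
There are at most $CL$ such zeros, and $U(\pi/2)$ is uniformly distributed. The
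exceptional paths therefore have probability at most $C\eta$, which is less than
$\gamma/2$ for small $\eta$.
\end{thebibliography}

\end{document}
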